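\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\M{\mathfrak M}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The range of Sally's conjecture]{The range of Sally's conjecture for stretched rings and Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Sally's conjecture does not extend to stretched local rings: the associated graded ring of a $d$-dimensional stretched Gorenstein normal domain of codimension three can have any depth between $0$ and $d-2$. In the positive direction, we prove that the associated graded ring is almost Cohen-Macaulay for every Gorenstein local ring containing a field whose multiplicity exceeds its embedding codimension by at most four. The number four cannot be increased.
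\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d>0$ whose residue field $k$ is infinite, and let
$$G=\mathrm G(\m)=\bigoplus_{j\ge0}\m^j/\m^{j+1}$$
be its associated graded ring. We write $e$ for the multiplicity of $A$, $h=\mu(\m)-d$ for the embedding codimension, and $HS_\m(z)$ for the Hilbert series of $G$. Given a minimal reduction $Q=(a_1,\dots,a_d)$ of $\m$, the index of nilpotency and the reduction number are
$$n_\m=\min\{j\mid \m^{j+1}\subseteq Q\}\quad\text{and}\quad r_\m=\min\{j\mid \m^{j+1}=Q\m^j\}.$$
The ring $G$ is called \emph{almost Cohen-Macaulay} if $\depth G\ge d-1$.

One always has $e\ge h+1$, and Sally \cite{S1} proved that equality forces $G$ to be Cohen-Macaulay. For $e=h+2$ she conjectured in \cite{S5} that $G$ is almost Cohen-Macaulay, and this was confirmed by Rossi and Valla \cite{RV1} and by Wang \cite{W}. An example of Wang with $d=2$, $e=h+3$ and $\depth G=0$ (see \cite{RV4}) shows that a further hypothesis is needed beyond this range. Two such hypotheses go back to Sally.

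The first is that $A$ be \emph{stretched} \cite{S2}, which means that $(\m/Q)^2$ is a nonzero principal ideal for some $Q$. This $Q$ is then fixed, and $e=h+n_\m$. Rings with $e=h+2$ are stretched, while Wang's example is not. For stretched rings $G$ is Cohen-Macaulay exactly when $r_\m=n_\m$ \cite{S2}, and the question arises whether $G$ is always almost Cohen-Macaulay (see the introduction of \cite{MX}). Affirmative answers under additional assumptions were obtained in \cite{CPV,RV3,MX,O1,O2}. The work closest to ours is that of Ozeki \cite[Corollaries 1.2 and 1.3]{O1}, who proved, more generally for stretched $\m$-primary ideals, that
\begin{equation}\label{ozeki}
\depth G\ge d-1\quad\text{if $A$ is stretched and $r_\m\le n_\m+1$ or $r_\m\le 4$.}
\end{equation}

The second hypothesis is that $A$ be Gorenstein. Here Sally \cite{S3,S4} proved that $G$ is Cohen-Macaulay when $e\le h+3$; see \cite{RV2,RV3} for rings of small type with $e=h+3$. For $e=h+4$ the ring $G$ need not be Cohen-Macaulay, and to our knowledge the analogue of her conjecture in this case has remained undecided.

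In this paper we settle both problems. For stretched rings the answer is negative, and there is no lower bound for the depth at all, already in the first case not covered by \eqref{ozeki}.

\begin{thm}\label{mainA}
Let $k$ be an infinite field and let $0\le t\le d-2$. Then there is a complete stretched Gorenstein normal local domain $A$ of dimension $d$, with coefficient field $k$, such that
$$h=3,\qquad r_\m=n_\m+1+1,\qquad \depth G=t.$$
If $d\le7$, then $A$ can be chosen to be an isolated singularity.
\end{thm}

For Gorenstein rings the answer is affirmative. No stretchedness is assumed.

\begin{thm}\label{mainB}
Suppose that $A$ is Gorenstein, contains a field, and satisfies $e=h+4$. Then $\depth G\ge d-1$, and there is an integer $s\ge2$ such that
$$HS_\m(z)=\frac{1+hz+z^2+z^3+z^s}{(1-z)^d}.$$
\end{thm}

Together with some two-dimensional examples, this gives the exact range of Sally's conjecture in both classes.

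\begin{cor}\label{range}
Among local rings containing a field, the following hold.
\begin{itemize}
\item[$(1)$] Fix $h\ge1$ and $n\ge2$. The ring $G$ is almost Cohen-Macaulay for all stretched Cohen-Macaulay rings of embedding codimension $h$ with $n_\m=n$ if and only if $h\le2$ or $n=2$.
\item[$(2)$] Fix $c\ge1$. The ring $G$ is almost Cohen-Macaulay for all Gorenstein rings with $e=h+c$ if and only if $c\le4$.
\end{itemize}
Moreover, neither bound in \eqref{ozeki} can be raised.
\end{cor}

Our method is to present $A$ as a module over a power series ring in $d$ or $d+1$ variables. For Theorem \ref{mainB} the presentation matrix is symmetric, and the ring structure of $A$ forces one of its columns to have unexpectedly large order. By symmetry this produces a relation of large order, and that relation controls $G$. For Theorem \ref{mainA} we reproduce the tangent cone of an arbitrary complete intersection of codimension two inside that of a stretched Gorenstein ring.

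The paper is arranged as follows. Section 2 contains the facts on initial modules that we need. In Section 3 we study the two kinds of presentations, and in Section 4 we prove Theorems \ref{mainA} and \ref{mainB}. Corollary \ref{range} is deduced in Section 5, with the help of the examples constructed in Section 6.

\section{Preliminary Steps}

Let $P$ be a formal power series ring over $k$ with maximal ideal $\M$, and let $P^*=\gr_\M P$. We denote by $L$ and $L^*$ the fraction fields of $P$ and $P^*$, and by $\nu$ the order valuation of $L$. For $p\in L$ with $\nu(p)\ge j$, let $[p]_j\in L^*$ be the initial form $p^*$ if $\nu(p)=j$, and zero otherwise.

A \emph{weighted free module} is a finite free module $F=\bigoplus_iP\epsilon_i$ together with integers $w_i$. It is filtered by $F_j=\bigoplus_i\M^{j-w_i}\epsilon_i$, where $\M^j=P$ for $j\le0$. The symbols $\nu(v)$, $[v]_j$ and $v^*$ have the evident meaning for $v\in F$, and $F^*=\gr F$. For a submodule $K\subseteq F$, the initial forms of the elements of $K$ generate a submodule $K^*\subseteq F^*$, and $\gr(F/K)=F^*/K^*$ for the quotient filtration. We use two standard facts.
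\begin{itemize}
\item If $v_i\in K$ and the $v_i^*$ generate $K^*$, then each $v\in K$ can be written as $\sum p_iv_i$ with $\nu(p_iv_i)\ge\nu(v)$.
\item If the $v_i^*$ are linearly independent over $P^*$, then $(\sum Pv_i)^*=\bigoplus P^*v_i^*$.
\end{itemize}

\begin{lem}\label{split}
Let $F=F'\oplus F''$ be a direct sum of weighted free modules, with projections $\pi'$ and $\pi''$, and let $K\subseteq F$ be a submodule. Suppose that $\sigma_1,\dots,\sigma_s\in K$ satisfy $\nu(\pi''\sigma_i)>\nu(\pi'\sigma_i)$ and that the forms $(\pi'\sigma_i)^*$ generate $(\pi'K)^*$. Then
$$\gr(F/K)\cong\gr(F'/\pi'K)\oplus\gr(F''/(K\cap F'')).$$
\end{lem}

\begin{proof}
We show that $K^*=(\pi'K)^*\oplus(K\cap F'')^*$. The inclusion $\supseteq$ holds because $\sigma_i^*=(\pi'\sigma_i)^*$. Let $v\in K\cap F_j$, and write $\pi'v=\sum p_i\pi'\sigma_i$ with $\nu(p_i\pi'\sigma_i)\ge j$. Then $p_i\sigma_i\in F_j$ and $v-\sum p_i\sigma_i\in K\cap F''\cap F_j$. Hence $[v]_j$ belongs to the right-hand side.
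\end{proof}

Now let $M=(M_{ij})$ be a square matrix over $P$ with $\det M\ne0$, and let $d_i$ be integers with $\nu(M_{ij})\ge d_i-w_j$. Thus the rows $\rho_i=\sum_jM_{ij}\epsilon_j$ lie in $F_{d_i}$. We set
$$M^*=([M_{ij}]_{d_i-w_j})\quad\text{and}\quad\delta=\nu(\det M)-\sum_id_i+\sum_jw_j,$$
and call $\delta$ the \emph{defect} of $M$.

\begin{lem}\label{corank}
The corank of $M^*$ is at most $\delta$, and $M^*$ is nonsingular if and only if $\delta=0$.
\end{lem}

\begin{proof}
Let $X$ be one of the variables of $P$. The matrix $(X^{w_j-d_i}M_{ij})$ has entries in the discrete valuation ring of $\nu$. Its determinant has value $\delta$, and its reduction to the residue field has the same rank as $M^*$. Both assertions follow from the Smith normal form.
\end{proof}

When all $w_j$ are equal and all $d_i$ are equal, the next statement is a result of Mishra and Puthenpurakal \cite{MP} on modules over hypersurface rings. We need arbitrary weights, and we give a direct proof.

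\begin{prop}\label{defect}
Suppose that $\dim P=d+1$ and $\delta=1$, and put $K=\sum P\rho_i$. Then $\depth\gr(F/K)\ge d-1$, and for some $s\ge\min_id_i$ the Hilbert series of $\gr(F/K)$ is
$$\frac{\sum_jz^{w_j}-\sum_iz^{d_i}+z^s(1-z)}{(1-z)^{d+1}}.$$
\end{prop}

\begin{proof}
By Lemma \ref{corank} the matrix $M^*$ has corank one. We may number the rows so that the forms $[\rho_i]_{d_i}$ with $i\ge2$ are linearly independent. Let $K'=\sum_{i\ge2}P\rho_i$ and $N=F/K'$. Then $N^*=\gr N$ has projective dimension at most one, and the image $\xi\in N^*$ of $[\rho_1]_{d_1}$ is a torsion element. The associated primes of $N^*$ have height at most one. Hence the annihilator of $\xi$ is generated by a single nonzero form $g$, say of degree $m\ge0$. We regard $g$ as an element of $P$ as well.

Since $g\xi=0$, there is an element $\rho'\in F_{d_1+m+1}$ with $\rho'\equiv g\rho_1$ modulo $K'$. The matrix with rows $\rho',\rho_2,\rho_3,\dots$ has determinant $g\det M$, so its defect is zero. By Lemma \ref{corank}, the image $\eta\in N^*$ of $[\rho']_{d_1+m+1}$ is not a torsion element.

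By completeness, each $p\in P$ can be written as $p=qg+p'$, where $p'=0$ or $p'^*\notin(g)$. In $N$ we have $p\rho_1=q\rho'+p'\rho_1$. If $q\ne0$, the first summand has initial form $q^*\eta$. If $p'\ne0$, the second has initial form $p'^*\xi$. These cannot cancel, because only the second is torsion. The initial module of $K/K'$ in $N^*$ is therefore $P^*\eta\oplus P^*\xi$, and we obtain an exact sequence
$$0\to P^*(-d_1-m-1)\oplus(P^*/(g))(-d_1)\to N^*\to\gr(F/K)\to0.$$
The first two modules have depth at least $d$. This gives the bound on the depth, and the Hilbert series with $s=d_1+m$.
\end{proof}

From now on we put $S=k[[a_1,\dots,a_d]]$ and $B=\gr S=k[a_1,\dots,a_d]$, and $\n$ denotes the maximal ideal of $S$. If $A$ is complete and contains a field, then after choosing a coefficient field $A$ is a free $S$-module of rank $e$, and $G$ is finite over $B$.

\begin{lem}\label{char}
In this situation, let $\chi=X^e+c_1X^{e-1}+\dots+c_e$ be the characteristic polynomial over $S$ of an element $x\in\m$. Then $c_i\in\n^i$. In particular, $\chi$ has order $e$ in $S[[X]]$, and $x^e\in Q\m^{e-1}$.
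\end{lem}

\begin{proof}
Let $\mathcal O$ be the valuation ring of the order valuation of $S$, and let $r=r_\m$. The $\mathcal O$-lattice $\m^r\mathcal O$ in $A\otimes_S\operatorname{Frac}S$ is stable under $x/a_1$, since $x\m^r\subseteq\n\m^r$. Hence $c_i/a_1^i\in\mathcal O$.
\end{proof}

\section{The structure of the presentation matrices}

We begin with Gorenstein rings of small multiplicity. Symmetric presentations of Gorenstein algebras of codimension one, and the description of the multiplication through the inverse matrix, are classical; see \cite{MoP,KU}. The new point is assertion (3) below. We use two known theorems.
\begin{itemize}
\item (Eakin and Sathaye \cite{ES}.) If $I$ is an ideal of a Noetherian local ring with infinite residue field and $\mu(I^2)\le2$, then $I^2=xI$ for some $x\in I$.
\item (Hochster \cite{H}.) A regular ring containing a field is a direct summand of each of its module-finite extension rings.
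\end{itemize}

\begin{prop}\label{sym}
Suppose that $A$ is a complete Gorenstein ring containing a field, and that $e=h+4$. Let $P=S[[X]]$, and let $F=\bigoplus_{i=0}^{h-1}P\epsilon_i$ have weights $w_0=0$ and $w_i=1$ for $i\ge1$. Then there are a local $S$-algebra map $P\to A$, a $P$-linear surjection $F\to A$, and a symmetric matrix $M$ whose rows generate its kernel, such that
\begin{itemize}
\item[$(1)$] the image of $F_j$ is $\m^j$ for all $j\ge0$,
\item[$(2)$] $\nu(\det M)=e$, and
\item[$(3)$] $\nu(M_{00})\ge4$, $\nu(M_{0i})\ge3$ and $\nu(M_{ij})\ge1$ for all $i,j\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
The ideal $(\m/Q)^2$ has length three. It is not contained in the socle of $A/Q$, so it is generated by two elements. Choose $x\in\m$ with $\m^2\subseteq x\m+Q$. Then $x\notin\m^2+Q$, and $\m^2=(Q,x)\m$ because $Q\cap\m^2=Q\m$. Extend $a_1,\dots,a_d,x$ to a minimal system of generators of $\m$ by $u_1,\dots,u_{h-1}$, and put $u_0=1$. We send $X$ to $x$ and $\epsilon_i$ to $u_i$. The $u_i$ generate $A$ minimally over $P$, and
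$$\m^j=\M^{j-1}\m=\M^ju_0+\sum_{i\ge1}\M^{j-1}u_i\qquad(j\ge1).$$
This proves (1).

The $P$-module $A$ is torsion and has projective dimension one. Let $M_0$ be a square matrix, with entries in $\M$, whose rows form a basis of the relations among the $u_i$. Both $\det M_0$ and the characteristic polynomial of $x$ generate the zeroth Fitting ideal of $A$. So $\nu(\det M_0)=e$ by Lemma \ref{char}.

As $A$ is Gorenstein, $\Hom_P(A,L/P)\cong\Ext^1_P(A,P)$ is a free $A$-module of rank one. Let $\lambda$ be a generator, and choose representatives $R_{ij}=R_{ji}\in L$ of the values $\lambda(u_iu_j)$. We have
$$\Hom_P(A,L/P)\cong\{v\in L^h\mid M_0v\in P^h\}/P^h\cong P^h/M_0P^h,$$
and the generators $u_j\lambda$ of this $P$-module correspond to the columns of $M_0R$. By Nakayama's lemma, $M_0R$ is invertible over $P$. Hence
$$M=R^{-1}=(M_0R)^{-1}M_0$$
is symmetric, its rows form a basis of the relations, and (2) holds. All entries of $M$ lie in $\M$. Moreover $M_{i0}\in\M^2$ for every $i$, since $a_1,\dots,a_d,x$ are linearly independent in $\m/\m^2$.

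It remains to achieve (3) by changing the $u_i$. We set
$$\kappa=\max_{i,j}\{w_i+w_j-\nu(R_{ij})\}\quad\text{and}\quad R^*=([R_{ij}]_{w_i+w_j-\kappa})\ne0.$$
From $-e=\nu(\det R)\ge2(h-1)-h\kappa$ we get $h\kappa\ge3h+2$, so that $\kappa\ge4$.

By (1) we can write $u_iu_j=\sum_l\gamma_{ijl}u_l$ with $\gamma_{ijl}=\gamma_{jil}\in P$, $\gamma_{0jl}=\delta_{jl}$ and $\nu(\gamma_{ijl})\ge w_i+w_j-w_l$. Put $\gamma^*_{ijl}=[\gamma_{ijl}]_{w_i+w_j-w_l}$. On $V=\bigoplus_iL^*\epsilon_i$ we define a bilinear product by $\epsilon_i\epsilon_j=\sum_l\gamma^*_{ijl}\epsilon_l$. It is commutative with identity $\epsilon_0$, but it need not be associative. We regard $R^*$ as a symmetric bilinear form on $V$, and denote its radical by $V_0$.

\begin{claim}
$V_0$ is a proper ideal of $V$. In particular $R^*_{0j}\ne0$ for some $j$.
\end{claim}

The element $\sum_l\gamma_{ijl}R_{ls}$ represents $\lambda(u_iu_ju_s)$. It is therefore symmetric in $i,j,s$ modulo $P$. Its order is at least $w_i+w_j+w_s-\kappa$, and this number is negative. Elements of $P$ do not contribute in negative degrees, so $\sum_l\gamma^*_{ijl}R^*_{ls}$ is symmetric in $i,j,s$. In other words, $R^*(vv',v'')$ is a symmetric trilinear form on $V$. It follows that $V_0$ is an ideal. It is proper because $R^*\ne0$, and so $\epsilon_0\notin V_0$. This proves Claim 1.

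\begin{claim}
We have $\nu(M_{ij})\ge3-w_i-w_j$ for all $i,j$. The rows of $M^*=([M_{ij}]_{3-w_i-w_j})$ lie in $V_0$, and $\dim V/V_0\le2$.
\end{claim}

In the first assertion only $M_{00}$ is in question. Take $j$ with $R^*_{0j}\ne0$, so that $\nu(R_{0j})=w_j-\kappa$. In the equation
$$M_{00}R_{0j}=\delta_{0j}-\sum_{i\ge1}M_{0i}R_{ij}$$
the right-hand side has order at least $3+w_j-\kappa$. Hence $\nu(M_{00})\ge3$. Now we take the forms of degree $3-\kappa-w_i+w_j$ in the equation $(MR)_{ij}=\delta_{ij}$. As $\kappa\ge4$, this gives $M^*R^*=0$. With $d_i=3-w_i$, the defect of $M$ is $e-h-2=2$. By Lemma \ref{corank} the rank of $M^*$ is at least $h-2$, and Claim 2 follows.

The algebra $V/V_0$ is nonzero, has an identity, and has dimension at most two over $L^*$. It is therefore associative. The $P^*$-submodule $\Gamma$ generated by the images $\bar\epsilon_i$ is a subring, and it is a module-finite extension of $P^*$. Let $\pi\colon\Gamma\to P^*$ be a $P^*$-linear map with $\pi(1)=1$. Claim 2 gives $\sum_jM^*_{ij}\pi(\bar\epsilon_j)=0$ for all $i$. Taking homogeneous components, we find linear forms $\ell_1,\dots,\ell_{h-1}\in P^*$ such that the column $\ell=(1,\ell_1,\dots,\ell_{h-1})^T$ satisfies $M^*\ell=0$. If we regard $\ell$ as a column over $P$, this says that
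$$\nu((M\ell)_0)\ge4\quad\text{and}\quad\nu((M\ell)_i)\ge3\quad(i\ge1).$$

Let $U$ be obtained from the identity matrix by replacing its zeroth column by $\ell$. We replace $u_i$ by $u_i-\ell_i(a,x)$ for $i\ge1$, and $M$ by $U^TMU$. The rows of the new matrix form a basis of the relations among the new generators, and (1) and (2) are preserved. Its $(0,0)$ entry is $\ell^TM\ell$, and its $(i,0)$ entry is $(M\ell)_i$ for $i\ge1$. So (3) holds.
\end{proof}

We turn to the rings used for Theorem \ref{mainA}. Let $n\ge2$, and let $\phi,\alpha,\beta\in\n$ be nonzero elements with
\begin{equation}\label{orders}
\nu(\phi\alpha^2)\ge n+1\quad\text{and}\quad\nu(\beta)\ge\nu(\alpha).
\end{equation}
Let $A=A(n,\phi,\alpha,\beta)$ be the quotient of $S[[x,y_1,y_2]]$ by the $4\times4$ Pfaffians of
$$\psi=\begin{pmatrix}
0&0&x&y_1+\alpha&\beta\\
0&0&\phi&y_2&y_1\\
-x&-\phi&0&0&y_2\\
-y_1-\alpha&-y_2&0&0&x^{n-1}\\
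-\beta&-y_1&-y_2&-x^{n-1}&0
\end{pmatrix}.$$
Its defining equations are
\begin{equation}\label{pf}
\begin{gathered}
xy_1=\phi\beta,\qquad xy_2=\phi(y_1+\alpha),\qquad y_1(y_1+\alpha)=\beta y_2,\\
(y_1+\alpha)y_2=x^n,\qquad y_2^2=\phi x^{n-1}.
\end{gathered}
\end{equation}
Let $F$ be the weighted free $S$-module with basis $\bx_0,\dots,\bx_{n+2},\by_1,\by_2$, where $\bx_i$ has weight $i$ and $\by_1,\by_2$ have weight one. We map $F$ to $A$ by $\bx_i\mapsto x^i$ and $\by_i\mapsto y_i$.

\begin{prop}\label{family}
The following assertions hold, where $Q=\n A$.
\begin{itemize}
\item[$(1)$] $A$ is a stretched Gorenstein ring of dimension $d$, the ideal $Q$ is a reduction of $\m$, and $h=3$, $n_\m=n$, $r_\m\le n+2$.
\item[$(2)$] The image of $F_j$ in $A$ is $\m^j$ for all $j\ge0$.
\item[$(3)$] The kernel $K$ of $F\to A$ has the basis
\begin{align*}
\rho_1&=\phi\alpha\,\by_1+\phi\beta\,\by_2+\phi\alpha^2\bx_0-\bx_{n+1},\\
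\rho_2&=\phi^2\beta\,\by_1+2\phi^2\alpha\beta\,\bx_0+\phi\alpha^2\bx_1-\bx_{n+2}.
\end{align*}
\end{itemize}
\end{prop}

\begin{proof}
The ring
$$A/Q=k[[x,y_1,y_2]]/(xy_1,\ xy_2,\ y_1^2,\ y_2^2,\ y_1y_2-x^n)$$
has the basis $1,x,\dots,x^n,y_1,y_2$. So the Pfaffian ideal has height three. By the theorem of Buchsbaum and Eisenbud \cite{BE}, $A$ is Gorenstein of dimension $d$. Hence $A$ is free over $S$ on the same basis.

From \eqref{pf} we get
$$x^{n+1}=\phi(y_1+\alpha)^2=\phi(\alpha y_1+\beta y_2+\alpha^2).$$
Thus $\rho_1\in K$, and multiplication by $x$ gives $\rho_2\in K$. The module $F/(S\rho_1+S\rho_2)$ is free on $\bx_0,\dots,\bx_n,\by_1,\by_2$, and (3) follows.

Let $J_j\subseteq\m^j$ be the image of $F_j$. By \eqref{pf}, the products $xy_i$ and $y_iy_l$ lie in $J_2$. We also have
$$x^{n+3}=\phi x^2(y_1+\alpha)^2=\phi(\phi\beta+\alpha x)^2,$$
and this lies in $J_{n+3}$ by \eqref{orders}. Hence $xJ_j\subseteq J_{j+1}$ for all $j$. In particular $x^iy_l\in J_{i+1}$, and so $y_lJ_j\subseteq J_{j+1}$ as well. Therefore $\m J_j\subseteq J_{j+1}$, and (2) follows from $J_0=A$. Finally, $F_{n+3}=\n F_{n+2}$ gives $\m^{n+3}=Q\m^{n+2}$. The other statements in (1) can be read off from $A/Q$.
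\end{proof}

Let $F'=S\by_1$, and let $F''$ be spanned by the remaining basis elements. With the notation of Lemma \ref{split}, we have
\begin{equation}\label{proj}
\begin{gathered}
\pi'K=\phi\,(\alpha,\phi\beta)\,\by_1,\\
\nu(\pi''\rho_1)\ge\min\{\nu(\phi\beta)+1,\,n+1\},\qquad\nu(\pi''\rho_2)\ge n+2.
\end{gathered}
\end{equation}
The module $K\cap F''$ is the kernel of a nonzero map $S^2\to S$, so it is free of rank one. Consequently, whenever Lemma \ref{split} applies, we get an isomorphism of graded $B$-modules
\begin{equation}\label{dec}
G\cong\bigl(B/(\phi\alpha,\phi^2\beta)^*\bigr)(-1)\oplus G'',\qquad\text{where }\depth G''\ge d-1.
\end{equation}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{mainB}]
We may assume that $A$ is complete. Let $M$ be as in Proposition \ref{sym}, and put $d_0=4$ and $d_i=2$ for $1\le i\le h-1$. Then $\nu(M_{ij})\ge d_i-w_j$, and the defect of $M$ is
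$$e-\bigl(4+2(h-1)\bigr)+(h-1)=e-h-3=1.$$
By Proposition \ref{defect} we have $\depth G\ge d-1$, and for some $s\ge2$
$$HS_\m(z)=\frac{1+(h-1)z-(h-1)z^2-z^4+z^s(1-z)}{(1-z)^{d+1}}.$$
Cancelling $1-z$ gives the stated formula.
\end{proof}

The proof of Theorem \ref{mainA} takes three steps. The first transfers depth and local cohomology from complete intersections to stretched rings. It uses a basic double link, a standard device of liaison theory. We write $H^i$ for local cohomology with support in $B_+$.

\begin{prop}\label{transfer}
Let $f,g\in\n$ be polynomials forming a regular sequence in $S$, and put $\fc=(f,g)$. Then there are an integer $n$ and polynomials $\phi,\alpha,\beta$ satisfying \eqref{orders} such that, for $A=A(n,\phi,\alpha,\beta)$,
$$\depth G=\depth B/\fc^*.$$
Moreover $H^i(G)\cong H^i(B/\fc^*)$, up to a shift, for all $i\le d-3$.
\end{prop}

\begin{proof}
Choose elements $v_i=f_if+g_ig$ of $\fc$ whose initial forms generate $\fc^*$, and let $m$ be the largest of their orders. Choose a linear form $\ell$ not dividing $f^*$, and an integer $p>\max\{m,\nu(f)\}$. We put
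$$q=\nu(g)+p+m,\qquad n=2q,\qquad\phi=g,\qquad\alpha=\ell^qf,\qquad\beta=\ell^{p+q}.$$
Then \eqref{orders} holds. With $c=\nu(\ell^qg)$ we have $n=c+p+m$.

Let $\fb=(f,\ell^pg)=(f)+\ell^p\fc$, so that $\pi'K=\ell^qg\,\fb\,\by_1$. Since $\ell$ is a nonzerodivisor on $\gr(S/(f))=B/(f^*)$, we have
$$\fb^*=(f^*)+\ell^p\fc^*.$$
Put $\sigma_i=\ell^pf_i\rho_1+g_i\rho_2$. Then
$$\pi'\rho_1=\ell^qgf\,\by_1\quad\text{and}\quad\pi'\sigma_i=\ell^{p+q}gv_i\,\by_1,$$
and the initial forms of these elements generate $(\pi'K)^*$. By \eqref{proj},
\begin{align*}
\nu(\pi''\rho_1)&\ge c+p+1>c+\nu(f)+1=\nu(\pi'\rho_1),\\
\nu(\pi''\sigma_i)&\ge\min\{c+2p+1,\,n+2\}=n+2>c+p+\nu(v_i)+1=\nu(\pi'\sigma_i).
\end{align*}
So Lemma \ref{split} applies, and by \eqref{dec} we have $H^i(G)\cong H^i(B/\ell^qg^*\fb^*)(-1)$ for $i\le d-2$. Now consider the exact sequences
\begin{gather*}
0\to(B/\fb^*)(-c)\to B/\ell^qg^*\fb^*\to B/(\ell^qg^*)\to0,\\
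0\to(B/\fc^*)(-p)\to B/\fb^*\to B/(f^*,\ell^p)\to0.
\end{gather*}
Their last terms are Cohen-Macaulay of dimensions $d-1$ and $d-2$. The first sequence shows that $H^i(G)\cong H^i(B/\fb^*)$, up to a shift, for $i\le d-2$. The second shows that $H^i(B/\fb^*)\cong H^i(B/\fc^*)$, up to a shift, for $i\le d-3$. Since $B/\fb^*$ and $B/\fc^*$ both have dimension $d-2$, the three depths agree.
\end{proof}

The second step supplies the complete intersections. The ideal $\fa$ in the proof is a regraded form of an example of McCullough \cite{M}.

\begin{lem}\label{ci}
For $0\le t\le d-2$ there is a regular sequence of polynomials $f,g\in\n$ with $\depth B/(f,g)^*=t$.
\end{lem}

\begin{proof}
Adjoining a variable raises both $d$ and the depth by one, so we may assume $t=0$. If $d=2$, take $f=a_1$ and $g=a_2$. Otherwise write $d=m+3$, call the variables $u,v,b_0,\dots,b_m$, and put
$$q_1=u^{m+1},\qquad q_2=\sum_{i=0}^mu^iv^{d(m-i)}b_i^{(d-1)i+1},\qquad q_3=v^{d(m+1)}.$$
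The polynomial $q_2$ is homogeneous of degree $dm+1$, and $\deg q_3=\deg q_1q_2+1$. Let
$$f=q_1^2,\qquad g=q_1q_2+q_3,\qquad\fa=(q_1,q_2,q_3)\subseteq B.$$
Then $f,g$ is a regular sequence, $g^*=q_1q_2$, and $q_1g-q_2f=q_1q_3$. Hence $q_1\fa\subseteq(f,g)^*$.

Let $\omega=u^mv^{d(m+1)-1}$. We have $u\omega,v\omega\in\fa$ and
$$b_i^{(d-1)i+1}\omega\equiv u^{m-i}v^{di+d-1}q_2\pmod{(q_1,q_3)}.$$
So a power of $B_+$ multiplies $q_1\omega$ into $(f,g)^*$. Setting all $b_i=0$ maps $(f,g)$ onto the homogeneous ideal $(q_1^2,q_3)$, and therefore maps $(f,g)^*$ into $(q_1^2,q_3)$. This ideal does not contain $q_1\omega$. Thus $q_1\omega$ is a nonzero element of $H^0(B/(f,g)^*)$.
\end{proof}

The third step makes the ring normal without changing $G$.

\begin{lem}\label{normal}
Suppose that $d\ge2$ and that $\phi,\alpha,\beta$ are polynomials. Then $D=S[[x,y_1,y_2]]$ has a Gorenstein quotient $A'$ with the same ideal of initial forms as $A(n,\phi,\alpha,\beta)$, whose singular locus has dimension at most $\max\{0,d-7\}$. In particular $A'$ is a normal domain.
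\end{lem}

\begin{proof}
We use the following result \cite[Tags 07VE and 07VF]{St}. Let $C_2\to C_1\to C_0$ be an exact complex of finite modules over a Noetherian local ring. Then there is an integer $N$ such that, for any complex on the same modules whose maps agree with the given ones modulo the $N$th power of the maximal ideal, the cokernels of the two maps $C_1\to C_0$ have isomorphic associated graded modules.

We apply this to the complex $D^5\xrightarrow{\psi}D^5\to D$, where the last map is given by the signed Pfaffians. It is exact by \cite{BE}. Let $\psi'=\psi+\varepsilon$, where $\varepsilon$ is an alternating matrix whose entries are $k$-linear combinations of the monomials of degrees $N$ and $N+1$. The Pfaffians of $\psi'$ define a ring $A'$ with the same initial ideal as $A$. Thus $\dim A'=d$, and $A'$ is Gorenstein by \cite{BE}.

We regard $\psi'$ as a map $\mathbb A^{d+3}\to\mathbb A^{10}$. The Pfaffians define a subvariety $Y\subseteq\mathbb A^{10}$ of codimension three which is smooth away from the origin. At a nonzero geometric point $p$ of $\mathbb A^{d+3}$, the monomials of degrees $N$ and $N+1$ span the first-order jets. So the value and the differential of $\psi'$ at $p$ can be prescribed freely by the choice of $\varepsilon$. The condition that $\psi'(p)\in Y\setminus\{0\}$ and $\psi'$ is not transversal to $Y$ at $p$ has codimension $3+(d+1)>d+3$ in the space of all $\varepsilon$. The condition $\psi'(p)=0$ has codimension $10$.

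Since $k$ is infinite, we can choose $\varepsilon$ so that the first condition holds at no point $p\ne0$, and the second holds on a set of points $p\neq 0$ of dimension at most $d-7$. Then $\psi'^{-1}(Y)$ is smooth outside a set of dimension at most $\max\{0,d-7\}\le d-2$. The ring $A'$ is its completed local ring at the origin. The assertions follow from excellence and Serre's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
By Lemma \ref{ci} and Propositions \ref{transfer} and \ref{family}, there is a stretched Gorenstein ring $A(n,\phi,\alpha,\beta)$ with $h=3$, $r_\m\le n_\m+2$ and $\depth G=t$. As $t\le d-2$, we have $r_\m=n_\m+2$ by \eqref{ozeki}.

Now we pass to the ring $A'$ of Lemma \ref{normal}. It has the same $B$-algebra $G$, and hence the same $e$ and $h$. The ideal $Q$ is again a reduction, and $r_\m$ is unchanged, being the top degree of $G/B_+G$. Since $(\m^2+Q)/(\m^3+Q)\cong[G/B_+G]_2$, the ring $A'$ is stretched, and $n_\m=e-h$ is unchanged too.
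\end{proof}

\section{Applications}

We first record the numerical content of Theorem \ref{mainB}. The Hilbert coefficients are given by $\mathrm e_i(\m)=H^{(i)}(1)/i!$, where $H(z)=(1-z)^dHS_\m(z)$.

\begin{cor}
Under the assumptions of Theorem \ref{mainB}, the Hilbert function of $A$ is non-decreasing, and
$$\mathrm e_1(\m)=e+s+1,\qquad\mathrm e_i(\m)=\binom2i+\binom3i+\binom si\quad(2\le i\le d).$$
\end{cor}

\begin{proof}[Proof of Corollary \ref{range}]
(1) If $n=2$, then $e=h+2$, and $\depth G\ge d-1$ by \cite{RV1,W}. Suppose that $n\ge3$ and $h\le2$. We may assume that $A$ is complete. By \cite{ES} there is an $x\in\m$ with $\m^2\subseteq x\m+Q$. Since $\m^3\not\subseteq Q$, we have $x^2\notin\m^3+Q$. Hence $\m^2=Q\m+(x^2)$, and by induction $\m^e=Q\m^{e-1}+(x^e)$. Lemma \ref{char} now gives
$$r_\m\le e-1=n+h-1\le n+1,$$
and \eqref{ozeki} applies. For $h\ge3$ and $n\ge3$, Example \ref{exCM} gives a counterexample.

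(2) For $c\le3$ the ring $G$ is Cohen-Macaulay by \cite{S1,S3,S4}, and the case $c=4$ is Theorem \ref{mainB}. Counterexamples are given by Example \ref{ex5} for $c=5$ and by Example \ref{ex6} for $c\ge6$.

The last assertion follows from Example \ref{exCM} with $n=3$, where $r_\m=n_\m+2=5$.
\end{proof}

\begin{rem}
Two points remain open. We do not know whether Theorem \ref{mainB} holds in mixed characteristic, where the ring $P$ of Proposition \ref{sym} is not always available. Also, Example \ref{ex5} is not stretched. For rings that are both stretched and Gorenstein, our results give $\depth G\ge d-1$ when $e\le h+4$ and counterexamples for each value $e-h\ge6$, but they do not decide the case $e=h+5$.
\end{rem}

\section{Examples}

The bound $d-1$ in Theorem \ref{mainB} is attained. Indeed, the Gorenstein ring $k[[u^6,u^7,u^{15}]]$ has $e=h+4$, and its associated graded ring is not Cohen-Macaulay because $u^6u^{15}\in\m^3$.

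In the examples below $d=2$, $S=k[[a,b]]$ and $Q=(a,b)$. We have $\depth G=0$ as soon as some nonzero element of $G$ is killed by powers of $a$ and of $b$.

\begin{ex}\label{exCM}
Let $h\ge3$ and $n\ge3$. Let $W=\bigoplus_{i=1}^{h-1}Sy_i$, and make it an $S[[x]]$-module by $xy_2=by_1$ and $xy_i=0$ for $i\ne2$. In the idealization $S[[x]]\ltimes W$, consider
$$\rho=x^{n+1}-ay_1-b^2y_2,\qquad A=(S[[x]]\ltimes W)/(\rho).$$
Since $\rho W=0$, the ideal $(\rho)$ equals $S[[x]]\rho$. So $A$ is free over $S$ on $1,x,\dots,x^n,y_1,\dots,y_{h-1}$, and in particular it is Cohen-Macaulay. We have $\m^2=Q\m+(x^2)$, $x^{n+2}=b^3y_1$ and $x^{n+3}=0$. Hence $A$ is stretched of embedding codimension $h$, with $n_\m=n$ and $r_\m\le n+2$. The element $y_1$ is not in $\m^2$, while
$$ay_1=x^{n+1}-b^2y_2\in\m^3\quad\text{and}\quad b^3y_1=x^{n+2}\in\m^5.$$
Therefore $\depth G=0$, and $r_\m=n+2$ by \eqref{ozeki}. The smallest case is
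$$A=k[[a,b,x,y_1,y_2]]/\bigl((y_1,y_2)^2,\ xy_1,\ xy_2-by_1,\ x^4-ay_1-b^2y_2\bigr).$$
\end{ex}

\begin{ex}\label{ex6}
Let $n\ge6$ and $A=A(n,b,a^{n-3},b^{n-2})$. Condition \eqref{orders} holds because $2n-5\ge n+1$. So $A$ is a stretched Gorenstein ring with $e=h+n$. The elements $\pi'\rho_1=a^{n-3}b\,\by_1$ and $\pi'\rho_2=b^n\by_1$ have orders $n-1$ and $n+1$. By \eqref{proj}, the orders of $\pi''\rho_1$ and $\pi''\rho_2$ are at least $n$ and $n+2$. Hence \eqref{dec} holds, and $G$ has the direct summand $(B/(a^{n-3}b,b^n))(-1)$. Therefore $\depth G=0$.
\end{ex}

\begin{ex}\label{ex5}
We construct a Gorenstein ring with $e=h+5$ and $\depth G=0$, as a graded $S$-algebra $A=\bigoplus_{i=0}^5A_i$ with $S$ in degree zero. Let
$$A_0=S,\qquad A_1=Sx\oplus Su,\qquad A_2=Sp_1\oplus Sp_2\oplus Sp_3\oplus Sp_4,$$
and let $A_{5-i}=\Hom_S(A_i,S)$ for $i=0,1,2$. This gives a perfect symmetric pairing $\langle\ ,\ \rangle$ on $A$. Dual basis elements are marked with $\vee$. We define the products $A_1\times A_1\to A_2$ by
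$$x^2=p_1,\qquad xu=ux=bp_2+ap_3,\qquad u^2=bp_4,$$
and symmetric forms $T_v$ on $A_2$, depending linearly on $v\in A_1$, by
$$T_x=\begin{pmatrix}0&0&a&b\\0&1&0&0\\a&0&0&0\\b&0&0&0\end{pmatrix},\qquad
T_u=\begin{pmatrix}a^2&b&0&0\\b&0&0&0\\0&0&0&0\\0&0&0&0\end{pmatrix}.$$
Let $T$ be the symmetric trilinear form on $A$ which vanishes on homogeneous triples of total degree different from five, and which is otherwise given by
\begin{align*}
T(1,v,v')&=\langle v,v'\rangle,\\
T(v,v',w)&=\langle vv',w\rangle&&(v,v'\in A_1,\ w\in A_3),\\
T(v,p,p')&=T_v(p,p')&&(v\in A_1,\ p,p'\in A_2).
\end{align*}
The rule $\langle vv',v''\rangle=T(v,v',v'')$ defines a commutative product on $A$ with identity $1$. It is associative if $\langle v_1v_2,v_3v_4\rangle$ is symmetric in its four arguments. This is automatic when one of them has degree zero. The only other case to consider is that of degrees $1,1,1,2$, where the condition amounts to the identities
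\begin{align*}
T_u(x^2,-)&=(a^2,b,0,0)=T_x(xu,-),\\
T_u(xu,-)&=(b^2,0,0,0)=T_x(u^2,-).
\end{align*}
Both hold by inspection.

Thus $A$ is a local ring, free of rank $14$ over $S$. It is Gorenstein because $\Hom_S(A,S)\cong A$. The ideal $\bigoplus_{i>0}A_i$ is nilpotent, so $Q$ is a reduction of $\m$ and $e=14$. Modulo $Q$, the only nonzero values of $T$ on triples of basis elements of positive degree are $T(x,x,p_1^\vee)=T(x,p_2,p_2)=1$. So $(\m/Q)^2$ has the basis $p_1,p_2^\vee,x^\vee,1^\vee$. It follows that $h=9$, that $e=h+5$, and that $u^\vee\notin\m^2$. On the other hand,
$$bu^\vee=p_1p_2=x^2p_2\in\m^3\quad\text{and}\quad a^2u^\vee=p_1^2=x^4\in\m^4.$$
Therefore $\depth G=0$.
\end{ex}

\end{document}
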